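\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
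\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title{Unfolding of spherical varieties \\ and the $L$-functions of their theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the integral of a cusp form against the theta series of an affine spherical variety, formed with the intersection cohomology basic function, when the dual group of the variety is that of the acting group. In the basic case of a factorial affine closure, it is a product of Langlands $L$-functions and an entire period. This gives, for the whole class: (i) a proof of the weak form of Sakellaridis's continuation conjecture over function fields of large characteristic, (ii) a reduction of that conjecture over number fields to the meromorphic continuation of finitely many Langlands $L$-functions, and (iii) an unfolding and an unramified computation which use no classification.
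\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Goals}
An integral representation of an $L$-function is normally established in two steps. A global integral is \emph{unfolded}, by repeated Fourier expansion, until an Euler product appears. The unramified factors are then computed and recognized. Both steps have traditionally been carried out one example at a time.

Sakellaridis \cite{Sa} proposed that the source of such integrals is an affine spherical variety $X$ for a reductive group $G$ over a global field $k$. Let $X^+$ be the open orbit, $\A$ the adeles, and $[G]=G(k)\backslash G(\A)$. At almost every place $X^+(k_v)$ carries a \emph{basic function} $\Phi_v^0$, which records the intersection cohomology of the arc space of $X$. For $\Phi=\otimes\Phi_v$ with almost all factors basic, a cusp form $\phi$ and an idele class character $\omega$ of $G$, put
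$$\theta(\Phi,g)=\sum_{x\in X^+(k)}(g\cdot\Phi)(x),\qquad Z(\phi,\Phi,\omega)=\int_{[G]}\phi(g)\,\omega(g)\,\theta(\Phi,g)\,dg,$$
with the unitarily normalized action on functions. The integral converges if $\omega$ is \emph{sufficiently $X$-positive}, that is, if $|\omega|$ lies deep inside the cone spanned by the central weights of $k[X]$. Conjecture 3.2.4 of \cite{Sa} asserts that there is a Schwartz space with these basic functions for which $Z$ continues meromorphically to all $\omega$. Under a multiplicity-one hypothesis, $Z$ is also expected to represent an $L$-function.

In this article we carry out both steps for all spherical varieties whose dual group is the Langlands dual group $\check G$. This is the class for which Sakellaridis and Wang \cite{SW} computed the basic function. It contains the varieties behind the integrals of Hecke, Rankin--Selberg and Garrett, and also singular varieties which have no known relation to Eisenstein series.

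\subsection{Background on the methods}
The conjecture was proved in \cite[Theorem 4.1.3]{Sa} for wavefront ``pre-flag bundles'', granted the continuation of a certain $L$-function. In that case $Z$ is a classical period or Rankin--Selberg integral. The basic function was defined rigorously by Bouthier, Ng\^o and Sakellaridis \cite{BNS}, who computed it for toric varieties and $L$-monoids; we use their definition. The results of \cite{SW} are local, but they are applied there to one family of global integrals, attached to the $n$-fold tensor product for $\GL_2$ \cite[Example 1.2.2]{SW}. Chen and Venkatesh \cite{CV} studied related singular examples with the characteristic function of the integral points in place of $\Phi_v^0$, and obtained Euler products which need not continue meromorphically.

Sakellaridis and Venkatesh \cite[\S 9.5]{SV} interpreted one step of unfolding as a fiberwise Fourier transform. That such steps can always be continued to a good end is raised as an open problem in \cite[\S 3.6.5]{BP}. We obtain what we need in this direction by adapting the deformation of Whittaker pairs of Gomez, Gourevitch and Sahi \cite{GGS}, see also \cite{GGKPS}. Our unramified harmonic analysis follows the method of Casselman and Shalika \cite{Ca,CS}, in the form given to it for spherical varieties in \cite{SaSph}. We go through it because our intermediate varieties are twisted in a more general way than is allowed there.

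\subsection{The main theorems}\label{ssmain}
Let $G$ be a split connected reductive group over a number field $k_0$, with Borel subgroup $B=TN$ and minimal parabolics $P_\alpha$. Let $X$ be an affine spherical variety whose open orbit $X^+=H\backslash G$ has an eigen-volume form. We say that $X$ is \emph{of type T} if $B$ acts freely on its open orbit and, for each simple root $\alpha$, the stabilizer in $P_\alpha$ of a rational point of that orbit is a split torus. Without the word ``split'', which can be arranged by enlarging $k_0$, this is the condition $\check G_X=\check G$ of \cite[\S 1.1]{SW}. We call $X$ \emph{factorial} if it is the affine closure of $X^+$ and $\Pic X^+=0$.

We exclude a finite set of primes, depending on $X$. The global field $k$ is either a finite extension of $k_0$, or a function field over a residue field of $k_0$ of non-excluded characteristic. A finite place of $k$ is \emph{good} if its residue characteristic is not excluded. As in \cite{Sa}, the basic function is transported from equal to mixed characteristic by the generalized Cartan decomposition. Fix a non-trivial character $\ee$ of $\A/k$.

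\begin{theorem}\label{thmA}
Let $X$ be factorial of type T, and let $m$ be the rank of the character group of $H$. There are:
\begin{itemize}
\item a connected subgroup $H^\flat\subset G$ without non-trivial characters, and a homomorphism $\psi^\flat:H^\flat\to\Ga$;
\item irreducible representations $V_1,\dots,V_m$ of $\check G$, whose characters on the connected center are linearly independent;
\item for each $v$, an equivariant isomorphism of the Schwartz space of $M^\flat=H^\flat\backslash G$, twisted by $\psi^\flat$, with a space $\cS_v^\flat$ of Schwartz functions on $X^+(k_v)$ which is dense in $L^2$;
\end{itemize}
with the following properties.
\begin{enumerate}
\item At every good place, the Hecke operator with Satake transform $\prod_j L_v(\frac12,V_j)^{-1}$ takes $\Phi_v^0$ into $\cS_v^\flat$.
\item Let $S$ be a non-empty finite set of places, outside of which $v$ is good and $\ee$ is unramified. Let $\phi$ be a vector in a unitary cuspidal representation $\pi$, with $\phi$ and $\omega$ unramified outside $S$. Let $\Phi=\varphi\otimes\bigotimes_{v\notin S}\Phi^0_v$ with $\varphi\in\bigotimes_{v\in S}\cS_v^\flat$. Then $Z(\phi,\Phi,\omega)$ converges absolutely on a convex tube which contains the sufficiently $X$-positive characters, and on an open subset of this tube
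\begin{equation}\label{mainformula}
Z(\phi,\Phi,\omega)=\prod_{j=1}^mL^S(\tfrac12,\pi\otimes\omega,V_j)\cdot\int_{M^\flat(k_S)}\varphi(g)\,\omega(g)\,\mathcal P(g\phi)\,dg
\end{equation}
for suitable measures, where $\mathcal P(\phi)=\int_{[H^\flat]}\phi(h)\ee(\psi^\flat(h))\,dh$. The integral on the right is entire in $\omega$.
\end{enumerate}
\end{theorem}

We let $\cS(X_v)$ be spanned by $\cS_v^\flat$ and, at good places, by the translates of $\Phi_v^0$. For an arbitrary $X$ of type T, the space $\cS^\flat_v$ is obtained by push-forward from a factorial cover (\S\ref{ssgeneral}), and $\cS(X_v)$ is defined in the same way. The restricted tensor product of these spaces is $\cS(X(\A))$.

\begin{theorem}\label{thmB}
Let $X$ be any affine spherical variety of type T, let $\Phi\in\cS(X(\A))$, and let $\phi$ be a vector in a cuspidal representation $\pi$.
\begin{enumerate}
\item If $k$ is a function field, $Z(\phi,\Phi,\omega)$ is a rational function on each connected component of the group of idele class characters. Thus Conjecture 3.2.4 of \cite{Sa} holds for $X$.
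\item If $k$ is a number field, there is a finite set of irreducible representations $V$ of $\check G$, depending only on $X$, such that $Z(\phi,\Phi,\omega)$ continues meromorphically whenever the partial $L$-functions $L^S(s,\pi',V)$ do so for the twists $\pi'$ of $\pi$.
\end{enumerate}
\end{theorem}

When $X$ is factorial and $\mathcal P$ does not vanish on $\pi$, the converse of (2) holds, with $V$ running over the $V_j$. Indeed, the $m$ Euler products in \eqref{mainformula} depend on independent complex variables.

\subsection{Comments}
The proof has three parts. In Section \ref{secunfolding} we connect $X^+$ to $M^\flat$ by a chain of Fourier transforms. In Section \ref{seclocal} we attach a basic function to each variety in the chain, and show that each transform multiplies it by the $L$-factor of the boundary divisors that it creates. No integral has to be evaluated for this: unitarity and unique factorization leave finitely many possibilities, and the first order term in $q^{-1/2}$ decides among them. In Section \ref{secglobal} we apply Poisson summation. The degenerate Fourier coefficients are killed by the Hecke operator of Theorem \ref{thmA}(1), so no orbits need to be classified.

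Some limits should be stated. We treat neither varieties with $\check G_X\ne\check G$ nor the strong form of the conjecture \cite[Conjecture 3.2.2]{Sa}. Over number fields we prove no new case of the continuation of an $L$-function. We do not show that $\cS(X_v)$ contains all of $C_c^\infty(X^+(k_v))$, which the conjecture does not require. At archimedean places our test functions decay rapidly, whereas \cite{Sa} asks, provisionally, for compact support.

\section{Elements of the theory of unfolding}\label{secunfolding}

In this section all objects are defined over $k_0$. We write $\Lambda$ for the cocharacter lattice of $T$, $\Lambda^-$ for its antidominant cone, and $w_\alpha$ for the simple reflections of the Weyl group $W$. We identify $\gf$ with $\gf^*$ by an invariant form, and let $G\times\Gm$ act on $\gf^*$, with $\Gm$ acting by scalars.

\subsection{Pairs of type T}

\begin{definition}
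A \emph{pair} consists of a closed subgroup $H\subset G$ and a homomorphism $\psi:H\to\Ga$, together with a subgroup $\hat H\subset G\times\Gm$ which surjects onto $\Gm$ with kernel $H$ and preserves
$$\Sigma=\{\zeta\in\gf^*:\zeta|_\hh=d\psi\}.$$
We put $M=H\backslash G$. The pair is \emph{of type T} if, over $\bar k_0$:
\begin{enumerate}
\item[(T1)] $\dim H=\dim N$;
\item[(T2)] a generic semisimple coadjoint orbit meets $\Sigma$ in a single free $H$-orbit;
\item[(T3)] $\Pic M=0$.
\end{enumerate}
\end{definition}

The group $\hat H$ will only serve to remove the dependence on additive characters. For $X^+$ we take $\psi=0$ and $\hat H=H\times\Gm$.

\begin{lemma}\label{lemT}
Assume (T1). If (T2) holds, then $B$ has a free open orbit on $M$. Moreover, for each simple root, the stabilizer $S_\alpha\subset P_\alpha$ of a point of this orbit is either a one-dimensional torus or a copy of $\Ga$ on which $\psi$ is non-trivial. Conversely, if $\psi=0$, $B$ has a free open orbit and all $S_\alpha$ are tori, then (T2) holds.
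\end{lemma}

\begin{proof}
Fix a generic $\tau\in\mathfrak t^*$. The fibers of $G\tau=G/T\to G/B$ are the affine spaces $g(\tau+\bb^\perp)$. Such a fiber meets $\Sigma$ if and only if $d\psi$ and $g\tau$ agree on $\hh\cap g\bb g^{-1}$; we then call $HgB$ \emph{relevant}. The intersection is an affine space of dimension $\dim(H\cap gBg^{-1})$, by (T1). So (T2) says that there is exactly one relevant double coset, and that $H\cap gBg^{-1}$ acts simply transitively on this affine space.

In that case $H\cap gBg^{-1}$ is unipotent, so the corresponding $B$-orbit in $M$ has rank $\dim T$. The rank of a $B$-stable subvariety is at most that of $M$ \cite[\S 2]{Kn}. Hence $M$ has rank $\dim T$, and the local structure theorem shows that generic stabilizers in $B$ are finite. By (T1) there is an open orbit. It is relevant, so its stabilizer is unipotent, hence trivial. The group $S_\alpha$ acts on $P_\alpha/B=\mathbb P^1$ with a free open orbit, so it is a torus or $\Ga$. If it were $\Ga$ with $\psi$ trivial on it, its fixed point would give a second relevant double coset.

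For the converse, any non-open $B$-orbit can be raised by minimal parabolics to the open one, and raising does not lower the rank \cite[\S 2]{Kn}. The last non-open orbit in such a chain has stabilizer some $S_\alpha$, hence rank $\dim T-1$. So each of the finitely many non-open orbits has a non-trivial torus in its stabilizer, and is not relevant.
\end{proof}

Let $(H,\psi)$ be of type T. We record some consequences. The group $H$ is connected, since $H\cap B=1$ when $HB$ is open. For an infinite field $F$, every $G(F)$-orbit on $M(F)$ meets the open $B$-orbit, so $G(F)$ is transitive. By (T3), $M$ is quasi-affine, every character of $H$ extends to $G$, and every color is the divisor of a $B$-eigenfunction. Thus the colors are defined over $k_0$, and their valuations form part of a basis of $\Lambda$. Let $\cc$ be the monoid they generate.

If $S_\alpha$ is a torus, it is split, and $P_\alpha$ moves two colors. Their valuations satisfy $\nu_++\nu_-=\check\alpha$ and $\langle\nu_\pm,\alpha\rangle=1$, so that $w_\alpha\nu_\pm=-\nu_\mp$. We put $d_\alpha=e^{\nu_+}+e^{\nu_-}\in\ZZ[\Lambda]$. If $S_\alpha=\Ga$, then $P_\alpha$ moves one color, with valuation $\check\alpha$, and we put $d_\alpha=0$. In both cases $\check\alpha\in\cc$.

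\subsection{One step of unfolding}\label{ssstep}
Call $\sigma\in\gf$ \emph{rational} if it is a rational multiple of the derivative of a cocharacter. It defines a grading $\gf=\bigoplus\gf_r$ and a parabolic $P_\sigma$ with Levi subgroup $L_\sigma$. Let $U_\sigma$ be the subgroup with Lie algebra $\gf_{\ge2}$. We say that a pair is
\begin{itemize}
\item \emph{adapted} to $\sigma$ if $\hat H\subset P_\sigma\times\Gm$, $\gf_{>2}\subset\hh$, and $d\psi$ vanishes on $\gf_{>2}$;
\item \emph{saturated} for $(\sigma,f)$, where $f\in\gf_{-2}$, if moreover $\gf_{\geq2}\subset\hh$ and $d\psi=f$ on $\gf_{\geq 2}$.
\end{itemize}

Let $(H,\psi)$ be of type T and adapted to $\sigma$, and put $U=U_\sigma$. Then $\bar U=(U\cap H)\backslash U$ is a vector group. Let $\Xi\subset\gf_{-2}$ be the affine space of homomorphisms $U\to\Ga$ which agree with $\psi$ on $U\cap H$. The group $\hat H$ acts on it, and $U$ acts trivially. We have two affine bundles
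$$M\longrightarrow Y=HU\backslash G\longleftarrow\cE=\Xi\times^{HU}G.$$
The cocycle $(\xi,hu)\mapsto\psi(h)+\xi(u)$ defines a $G$-equivariant $\Ga$-torsor over $\cE$.

\begin{proposition}\label{propstep}
The group $H$ has an open orbit $\Xi^+$ on $\Xi$. For $\xi\in\Xi^+(k_0)$ put
$$H'=H_\xi U,\qquad\psi'(hu)=\psi(h)+\xi(u),\qquad\hat H'=\hat H_\xi U.$$
Then $(H',\psi')$ is a pair of type T, saturated for $(\sigma,\xi)$, and $M'=H'\backslash G$ is open in $\cE$.
\end{proposition}

\begin{proof}
Restriction to $\gf_{\ge2}$ is a surjection $\Sigma\to\Xi$; let $\Sigma_\xi$ be its fibers. If $\zeta\in\gf^*$ restricts to $\xi$, then $\exp(A)\in U$ changes $\zeta|_\hh$ by $\pm\xi([A,\cdot])$, because $[A,[A,\hh]]\subset\gf_{>2}$. The resulting linear map
\begin{equation}\label{transl}
\bar U\longrightarrow(\hh/\hh_\xi)^*
\end{equation}
is, up to sign, the transpose of the differential of the orbit map of $\xi$. So it is surjective, and it is injective exactly when the orbit of $\xi$ is open.

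Let $U_1\subset U$ be the preimage of its kernel. It preserves $\Sigma_\xi$. Take $\xi$ and $\zeta\in\Sigma_\xi$ generic. By (T2), $U_1\zeta\subset H\zeta$, so $U_1\subset HG_\zeta\simeq H\times G_\zeta$. The projection to the torus $G_\zeta$ is constant on the affine space $U_1$. Hence $U_1\subset H$, and \eqref{transl} is bijective.

It follows that $\dim H'=\dim H$. It also follows that $\Sigma'=U\times^{U\cap H}\Sigma_\xi$, so $[\Sigma'/H']=[\Sigma_\xi/H_\xi]$ as stacks over $[\gf^*/G]$. The latter is open in $[\Sigma/H]$, which gives (T2). Finally $\Pic\cE=\Pic Y=\Pic M=0$, which gives (T3).
\end{proof}

We call the passage from $(H,\psi)$ to $(H',\psi')$ a \emph{step}. Since $G(F)$ is transitive on $M'(F)$, the group $H(F)$ is transitive on $\Xi^+(F)$. Therefore, if $\hat H(F)\to F^\times$ is onto, so is $\hat H_\xi(F)\to F^\times$. Note also that $Y$ and $\cE$ are quasi-affine.

Let $\cE_j$ be the prime divisors of $\cE$ in the complement of $M'$. Each is the divisor of a $G$-eigenfunction, with eigencharacter $\chi_j$. Let $\epsilon_j\in\Lambda$ be their valuations, so that $\langle\chi_i,\epsilon_j\rangle=\delta_{ij}$. Comparing the units on $M$, $Y$, $\cE$ and $M'$, we find:
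\begin{equation}\label{units}
\{\chi:\chi|_{H'}=1\}=\{\chi:\chi|_H=1\}\oplus\bigoplus_j\ZZ\chi_j,
\end{equation}
where $\chi$ denotes characters of $G$. The first summand is orthogonal to all $\epsilon_j$.

\subsection{The end of the unfolding}

\begin{theorem}\label{thmend}
Every pair of type T leads, in finitely many steps, to a pair $(H^\flat,\psi^\flat)$ such that $H^\flat$ has no non-trivial characters.
\end{theorem}

\begin{proof}
Every pair is saturated for $(0,0)$. Consider all pairs reachable by finitely many steps and all $(\sigma,f)$ for which they are saturated. Choose one, $(H,\psi)$, with $\dim Gf$ maximal. By the graded Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(e,h,f)$, zero if $f=0$, whose centralizer $\mathfrak r$ contains $\sigma-h$.

Let $z\in\mathfrak r$ be rational and not central in $\gf$. Put $\sigma_t=h+tz$, and let $\gf(a,b)$ be the joint eigenspaces of $(h,z)$.

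\begin{claim}
There is no reachable pair which is saturated for $(\sigma_t,f)$, with $t\ge0$ rational, and has $\hat H\subset P_{\sigma_u}\times\Gm$ for $u$ slightly larger than $t$.
\end{claim}

First note that the last condition is automatic when $t>0$. Indeed, the image of the connected group $\hat H$ in $L_{\sigma_t}\times\Gm$ fixes $f$. Its Lie algebra therefore lies in the span of $(h/2,1)$ and of the part of $\gf^f$ with $a+tb=0$. As $a\le0$ on $\gf^f$, this part has $b\ge0$.

Suppose that there is such a pair. Call $t'$ \emph{critical} if $a+t'b\in\{0,2\}$ for some weight $(a,b)$ with $b\ne0$. The pair is saturated for $(\sigma_u,f)$ for all $u$ between $t$ and the next critical value $t'$, and so it is adapted to $\sigma_{t'}$. Perform the step for $\sigma_{t'}$. The spaces $\gf(a,b)$ with $a+t'b=2$ and $b\le0$ already lie in $\hh$, with $d\psi=f$ on them. Therefore
$$\xi\in f+\bigoplus_{a+t'b=-2,\ b<0}\gf(a,b).$$
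We have $\gf(a,b)=[f,\gf(a+2,b)]\oplus\gf^e(a,b)$. By descending induction on $b$, the element $\xi$ is conjugate under $L_{\sigma_{t'}}(k_0)$ to some $f+\xi_1$ with $\xi_1\in\gf^e$. Every point of the Slodowy slice $f+\gf^e$ other than $f$ has an orbit of larger dimension than $Gf$. By maximality, $\xi_1=0$. After conjugating $(e,h,f,z)$, which does not change $\sigma_{t'}$, we have a reachable pair which is saturated for $(\sigma_{t'},f)$.

There are finitely many critical values, so we arrive at a pair which is saturated for $(\sigma_u,f)$ for all large $u$. Then $H\subset P_z$, $H$ contains the unipotent radical of $P_z$, and $\psi$ is trivial on that radical. So $\Sigma\subset\mathfrak p_z$, and the map $\Sigma\to\gf/\!\!/G$ factors through an $H$-invariant map to $\mathfrak l_z/\!\!/L_z$. Since $\mathfrak l_z/\!\!/L_z\to\gf/\!\!/G$ has degree greater than one, this contradicts (T2). The claim is proved.

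The claim with $t=1$ shows that $\sigma-h$ is central, so we may take $\sigma=h$. The stabilizer of $f$ in $L_h\times\Gm$ is reductive, with Lie algebra the sum of $\mathfrak r$ and the central line through $(h/2,1)$. Let $\hat J$ and $J$ be the images of $\hat H$ and $H$ in it. The claim with $t=0$ shows that $\hat J$ lies in none of its parabolic subgroups defined by a rational $z\in\mathfrak r$ which is non-central in $\gf$. By \cite{BT}, $\hat J$ is reductive, and so is its normal subgroup $J$. A split central torus of $J$ is central in $\hat J$, so by the claim it is central in $G$. It then lies in $H$, because $H\to J$ has unipotent kernel. As $H$ acts generically freely on $\Sigma$, this torus is trivial. Hence $H$ has no characters over $k_0$. Every character of $H$ over $\bar k_0$ extends to the split group $G$, so there are none at all.
\end{proof}

From now on we fix a chain of steps from $M_0=X^+$ to $M_n=M^\flat$, for a factorial $X$ of type T. We spread out all its data over a localization of the integers of $k_0$.

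\section{Schwartz spaces and basic functions}\label{seclocal}

\subsection{Fourier transform}\label{ssFourier}
Let $F$ be a local field over which the chain is defined, with a non-trivial additive character $\ee$. For a pair $(H,\psi)$ of the chain we consider functions on $G(F)$ satisfying
$$\Phi(hg)=\delta_H^{1/2}(h)\,\ee(\psi(h))\,\Phi(g)\qquad(h\in H(F)),$$
where $\delta_H$ is the absolute value of the determinant on $\hh$. These are twisted half-densities on $M(F)$. Let $\cS(M)\subset L^2(M)$ be the Schwartz space; see \cite{AG} for archimedean $F$. For a step, the integral
$$\cF\Phi(\xi,g)=\int_{\bar U(F)}\Phi(ug)\,\ee(-\xi(u))\,du$$
is the Fourier transform along the fibers of $M\to Y\leftarrow\cE$. It gives an isomorphism $\cS(M)\simeq\cS(\cE)\supset\cS(M')$ and a unitary isomorphism $L^2(M)\simeq L^2(M')$. We use these to regard
$$\cS(M_n)\subset\dots\subset\cS(M_0),$$
and we let $\cS^\flat$ be the image of $\cS(M_n)$. It is dense in $L^2(M_0)$.

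The space $\cS^\flat$ does not depend on $\ee$. Indeed, given $a\in F^\times$, left translation by an element of $\hat H(F)$ over $a^{\pm1}$ replaces $\ee$ by $\ee(a\,\cdot)$, and this operator is unique up to a scalar. The element can be taken in $\hat H_\xi(F)$, so the operator commutes with $\cF$ up to a scalar. On $M_0$ it is itself a scalar.

\subsection{The unramified spectrum}
For the rest of this section $F$ is non-archimedean of large residue characteristic. We write $\oo$ for its integers, $\varpi$ for a uniformizer and $q$ for the order of the residue field, and we take $\ee$ of conductor $\oo$. The meaning of ``large'' and all implied constants depend only on the chain.

Put $K=G(\oo)$ and $y=q^{-1/2}$. The Hecke algebra $\cH=\CC[\Lambda]^W$ acts by right convolution. Elements of $\CC[\Lambda]$ are functions on the compact dual torus $\check T^1$, which has measure one, and $[e^\lambda]$ denotes a coefficient. For $u=\sum u_\mu e^\mu\in\ZZ[\Lambda]$ put $L(u)=\prod_\mu(1-ye^\mu)^{-u_\mu}$. We also put
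$$\Delta=\prod_{\check\alpha>0}(1-e^{\check\alpha}),\qquad c=\Delta^{-1}\prod_{\check\alpha>0}(1-y^2e^{\check\alpha}),\qquad Q=\sum_{w\in W}q^{-\ell(w)}.$$
For $\lambda\in\Lambda^-$ let $s_\lambda=\sum_ww(e^\lambda/\Delta)$ be the character of the irreducible representation of $\check G$ with lowest weight $\lambda$. The only antidominant term of $\Delta s_\lambda$ is $e^\lambda$.

Let $(H,\psi)$ be a pair of the chain. Conjugate it by $G(k_0)$ so that $x_0=H\cdot1$ lies in the open $B$-orbit and $T$ is the torus chosen in \cite[\S 2.1]{Sa}. We give $x_0B(\oo)$ measure one. With $\delta$ the modular character of $B$, write
$$\Phi[\lambda]=\delta^{1/2}(\varpi^\lambda)\Phi(\varpi^\lambda).$$
By the generalized Cartan decomposition \cite[Theorem 2.3.8]{Sa}, whose proof applies in both characteristics, the $K$-orbits on $M(F)$ are represented without repetition by the points $x_0\varpi^\lambda$, with $\lambda$ in the cone of invariant valuations. This cone contains $\Lambda^-$. For $\lambda\in\Lambda^-$, let $E_\lambda$ be the $K$-invariant function, supported on the orbit of $x_0\varpi^\lambda$, such that $\langle\Phi,E_\lambda\rangle=\Phi[\lambda]$ for all $K$-invariant $\Phi$.

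\begin{proposition}\label{propPl}
There is a unique $b\in\ZZ[\cc\smallsetminus0]$ such that $b-d_\alpha$ is $w_\alpha$-invariant for every simple root and $\Delta b$ has no antidominant terms. Put $\beta=\Delta L(b)$. There is an $\cH$-linear isomorphism $\Phi\mapsto\hat\Phi$ from $L^2(M)^K$ onto the space of $W$-invariant functions on $\check T^1$ for which the first integral below is finite, with
\begin{equation}\label{Plancherel}
\|\Phi\|^2=\frac Q{|W|}\int_{\check T^1}|\hat\Phi\beta|^2,\qquad\Phi[\lambda]=[e^\lambda](\hat\Phi\beta)\quad(\lambda\in\Lambda^-).
\end{equation}
The $E_\lambda$ form an orthogonal basis of $\cS(M)^K$, and
\begin{equation}\label{Elambda}
\hat E_\lambda=Q^{-1}\sum_ww(e^\lambda/\beta)\in L(u)\cH
\end{equation}
for some $u\in\ZZ[\Lambda\smallsetminus0]$ independent of $\lambda$ and $F$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Radon transform.} Let $\CC((\cc))$ be the ring of formal series supported in finitely many translates of $\cc$. For $\Phi\in\cS(M)$ put
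$$R\Phi=\sum_{\lambda\in\Lambda}e^\lambda\,\delta^{1/2}(\varpi^\lambda)\int_{T(\oo)}\int_{N(F)}\Phi(\varpi^\lambda tn)\,dn\,dt.$$
Unipotent orbits on a quasi-affine variety are closed, and regular eigenfunctions are bounded on compact sets. So $R\Phi\in\CC((\cc))$. The map $R$ is $\cH$-linear on $K$-invariants.

If $\Phi$ is $K$-invariant and supported on $x_0\varpi^\lambda K$, then
\begin{equation}\label{triangular}
R\Phi\in\Phi[\lambda]e^\lambda+e^\lambda\,\CC[[\cc\smallsetminus0]].
\end{equation}
To see this, view a point $x$ of the orbit as an $\oo$-point of a smooth toroidal compactification. Its intersection numbers with the $G$-stable divisors depend only on the orbit. So the valuations of the $B$-eigenfunctions at $x$ are given by $\lambda+\sum m_D\nu_D$, where $m_D\ge0$ is the intersection number with the color $D$, of valuation $\nu_D$. If all $m_D$ vanish, the local structure theorem \cite[Theorem 2.3.3 and Proposition 2.3.5]{Sa} gives $x\in x_0\varpi^\lambda B(\oo)$.

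\emph{Step 2: rank one.} For $\Phi\in\cS(M)^K$ and each simple root $\alpha$,
\begin{equation}\label{rankone}
\frac{R\Phi}{(1-y^2e^{\check\alpha})L(d_\alpha)}\quad\text{is $w_\alpha$-invariant.}
\end{equation}
Indeed, integrating first over the unipotent radical of $P_\alpha$ gives an unramified function on $S_\alpha\backslash L_\alpha$, twisted by $\psi$, where $L_\alpha$ is the Levi quotient. Expand it as a sum over orbits; the sum of the Radon transforms converges in $\CC((\cc))$. The compactly supported unramified functions on $S_\alpha\backslash L_\alpha$ are generated over $\CC[\Lambda]^{w_\alpha}$ by the characteristic function of the integral points. For $\Ga$ this is the Casselman--Shalika formula. For a torus it follows by triangularity, since $\lambda+\cc$ contains only finitely many antidominant elements in that case. The Radon transform of this generator is $1-y^2e^{\check\alpha}$ for $\Ga$, and for a torus it is
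$$1+\sum_\pm\frac{ye^{\nu_\pm}}{1-ye^{\nu_\pm}}=(1-y^2e^{\check\alpha})L(d_\alpha).$$

\emph{Step 3: the element $b$.} Let $1_M$ be the function supported on $H(F)K$ and equal to $1$ on $K$. By \eqref{rankone}, the series $g=\log(R1_M/c\Delta)$ is supported in $\cc\smallsetminus0$, and $g-\log L(d_\alpha)$ is $w_\alpha$-invariant. Let $\Omega$ be the union of the $W$-orbits of all the $\nu_\pm$. Its elements are primitive. So if $b_1$ is the part of $y^{-1}g$ supported on $\Omega$, then $b_1-d_\alpha$ is $w_\alpha$-invariant for all $\alpha$.

The coefficient of $b_1$ is $0$ at each $-\nu_\pm$, hence $1$ at each $\nu_\pm$. Away from these points it is unchanged by simple reflections. So all coefficients of $b_1$ are $0$ or $1$, and they do not depend on $F$. Put
$$b=b_1-\sum_{\lambda\in\Lambda^-}[e^\lambda](\Delta b_1)\,s_\lambda.$$
It has the required properties, since $\cc$ contains the positive coroots. It is unique because a $W$-invariant element is determined by the antidominant terms of its product with $\Delta$.

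For $\Phi\in\cS(M)^K$ define $\hat\Phi=R\Phi/c\beta\in\CC((\cc))$. By \eqref{rankone} it is $W$-invariant. If $\Phi\neq0$ is supported on $x_0\varpi^\lambda K$, then \eqref{triangular} gives $W\lambda\subset\lambda+\cc$, so $\lambda$ is antidominant. Hence the $E_\lambda$ span $\cS(M)^K$.

\emph{Step 4: Casselman's method.} Let $I$ be the Iwahori subgroup attached to $B$. Then $x_0I=x_0B(\oo)$. Let $\Phi_I$ be the function supported on this set and equal to $1$ on $I$. For antidominant $\lambda$ we have $B(\oo)\varpi^\lambda\subset\varpi^\lambda K$, whence
$$E_\lambda=\delta^{1/2}(\varpi^\lambda)\int_Kk\varpi^{-\lambda}\cdot\Phi_I\,dk.$$
The function $g\mapsto R(g\cdot\Phi_I)$ is an $I$-fixed vector in the principal series with character $\varpi^\mu\mapsto e^{-\mu}$, over the fraction field of $\CC((\cc))$. Its value at $1$ is $1$. Expand it in Casselman's basis, as in the proof of Macdonald's formula \cite[\S\S 3--4]{Ca}. This gives
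$$RE_\lambda=\sum_wa_we^{w\lambda}\qquad(\lambda\in\Lambda^-),$$
with $a_w$ independent of $\lambda$ and $a_1=Q^{-1}c$.

By Cramer's rule the $a_w/c\beta$ lie in the fraction field of the ring $\bigcap_ww\,\CC((\cc))$, on which $W$ acts. Since each $\hat E_\lambda$ is invariant, $a_w/c\beta=w(a_1/c\beta)$. This is the formula in \eqref{Elambda}. As $L(b_1)^{-1}$ is a polynomial and $b_1-b$ is invariant, $\hat E_\lambda\in L(b_1-b)\cH$. In particular $\hat E_\lambda\beta$ is a polynomial times $L(b_1)$, so its formal expansion is also its Fourier series on $\check T^1$.

\emph{Step 5: the Plancherel formula.} The element $d_\alpha+\bar d_\alpha$ is $w_\alpha$-invariant, where the bar replaces $e^\mu$ by $e^{-\mu}$. Hence $|\beta|^2$ is $W$-invariant. Let $(\,,)$ be the Hermitian form defined by the integral in \eqref{Plancherel}. Then \eqref{Elambda} gives
$$(g,\hat E_\lambda)=[e^\lambda](g\beta)$$
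for invariant $g$. In particular $(\hat E_\mu,\hat E_\lambda)=[e^\lambda](RE_\mu/c)$. By \eqref{triangular} this vanishes unless $\lambda\in\mu+\cc$, and so by symmetry unless $\lambda=\mu$. For $\lambda=\mu$ it equals $E_\lambda[\lambda]=\|E_\lambda\|^2$. Thus $\Phi\mapsto\hat\Phi$ is an isometry. Its image is a non-zero $\cH$-module of rational functions, hence is dense. The second formula in \eqref{Plancherel} follows.
\end{proof}

From \eqref{Elambda} we get, uniformly in $\lambda$ and on $\check T^1$,
\begin{equation}\label{Eestimate}
\hat E_\lambda\beta=s_\lambda\Delta+O(y),\qquad\text{hence}\qquad\|E_\lambda\|=1+O(y).
\end{equation}
Define the \emph{basic function} $\Psi=\Psi_M$ of the pair by $\hat\Psi=1$.

\begin{corollary}\label{corPsi}
The values $\Psi[\lambda]$ are bounded independently of $F$, they vanish for $\lambda\notin\cc$, and $\Psi[0]=1$. Moreover $\|\Psi-1_M\|=O(y^2)$. For the last pair of the chain, $\Psi=1_{M^\flat}$.
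\end{corollary}

\begin{proof}
We have $\Psi[\lambda]=[e^\lambda]\beta$ and $\beta=\Delta+y\Delta b+O(y^2)$. The only antidominant term of $\Delta+y\Delta b$ is $1$. The estimate follows from this and \eqref{Eestimate}. On $M^\flat$ every character of $G$ is a unit, so $\cc$ lies in the span of the coroots. Being strictly convex and containing the positive coroots, it has no non-zero antidominant element.
\end{proof}

\subsection{The basic function under unfolding}

\begin{theorem}\label{thmlocal}
For each step $M\to Y\leftarrow\cE\supset M'$ of the chain, the valuations $\epsilon_j$ are antidominant, and
$$\cF\Psi_M=L(v)\star\Psi_{M'},\qquad\text{where }v=\sum_js_{\epsilon_j}.$$
\end{theorem}

\begin{proof}
We argue by descending induction along the chain, and use primes for the objects of $M'$. Since $\cF$ commutes with $\cH$, it acts on transforms as multiplication by $g=\widehat{\cF\Psi}$. We must show that $g=L(v)$. Unitarity gives
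\begin{equation}\label{modulus}
|g|=|L(b-b')|.
\end{equation}

\emph{Finitely many possibilities.} By induction and Corollary \ref{corPsi}, $\Psi'=L(v')\star1_{M^\flat}$, where $v'$ is the sum of the characters from the later steps. Now $1_{M^\flat}$ belongs to $\cS(M)^K$, and its transform there is $g^{-1}L(-v')$. By \eqref{Elambda}, $g^{-1}=L(u+v')f$ for some $f\in\cH$. By \eqref{modulus}, $|f|^2=L(u')$ for an element $u'\in\ZZ[\Lambda\smallsetminus0]$ independent of $F$. So $f$ divides a fixed product of binomials $1-ye^\nu$. By unique factorization in $\CC[\Lambda]$,
\begin{equation}\label{shape}
g=\kappa e^{\lambda_0}\prod_{\mu,m,\zeta}(1-\zeta y^{1/m}e^\mu)^{-n(\mu,m,\zeta)}.
\end{equation}
Here $\kappa\in\CC^\times$, $\lambda_0\in\Lambda$, $\mu$ runs over primitive elements, $\zeta^m=1$, and the finitely supported function $n$ belongs to a finite set independent of $F$.

\emph{The first order term.} We have $\cF1_M=1_\cE$, the characteristic function of $\cE(\oo)$, on which the twist and the half-densities are trivialized by the integral structure. Let $o_j\subset\cE(\oo)$ be the set of points which meet $\cE_j$ transversally in its open $G$-orbit. It is $K$-stable. The valuations of $B$-eigenfunctions on it lie in $\epsilon_j+\cc'$, and equal $\epsilon_j$ on a general $K$-translate of any point. By Step 1 above, $o_j=x_0'\varpi^{\epsilon_j}K$. It supports a non-zero $K$-invariant function, so $\epsilon_j$ is antidominant.

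The value $1_\cE[\epsilon_j]$ is positive. Indeed, $a\mapsto x_0'\epsilon_j(a)$ extends to a map $\mathbb A^1\to\cE$. The pull-back of the $\Ga$-torsor is $\Gm$-equivariant, hence has an invariant section over $\mathbb A^1$. Every invariant section over $\Gm$ differs from this one by a constant. So the section defined by the base point is integral at $a=\varpi$, and $\ee$ contributes no phase.

By the Lang--Weil estimates, $o_j$ has measure $y^2(1+O(y))$, and the complement of $M'(\oo)\cup\bigcup o_j$ in $\cE(\oo)$ has measure $O(y^4)$. Hence, in $L^2$,
$$1_\cE=1_{M'}+y\sum_jE'_{\epsilon_j}+O(y^2).$$
Applying Corollary \ref{corPsi} to $M$ and $M'$, and then \eqref{Eestimate}, we obtain
\begin{equation}\label{firstorder}
g=1+yv+O(y^2)\qquad\text{in }L^2(\check T^1,|\Delta|^2).
\end{equation}

\emph{Comparison.} Since $q$ is large, we may assume that the function $n$ in \eqref{shape} occurs for arbitrarily large $q$. Let $q\to\infty$ with $n$ fixed. The product in \eqref{shape} tends to $1$ uniformly, so \eqref{firstorder} forces $\lambda_0=0$ and $\kappa\to1$. Taking logarithms,
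$$\log\kappa+\sum_{\mu,m}\sum_{r\ge1}\frac1r\Big(\sum_\zeta n(\mu,m,\zeta)\zeta^r\Big)y^{r/m}e^{r\mu}=yv+O(y^2).$$
The monomial $y^{r/m}e^{r\mu}$ determines $(\mu,m,r)$, and $v$ has no constant term. So the inner sum vanishes for $0<r<m$, which means that $n(\mu,m,\zeta)$ does not depend on $\zeta$. The product in \eqref{shape} is therefore $L(v_1)$ for some $v_1$, and the terms with $r=m$ give $v_1=v$.

It remains to see that $\kappa=1$. Each $\log|1-ye^\nu|$ has mean zero on $\check T^1$, so \eqref{modulus} gives $|\kappa|=1$. Moreover
$$1=1_\cE[0]=\kappa\,[e^0]\big(L(v)\,\widehat{1_M}\,\beta'\big),$$
and the three factors have real Fourier coefficients. Thus $\kappa$ is real. Being close to $1$, it equals $1$.
\end{proof}

Let $V_1,\dots,V_m$ be the irreducible representations whose lowest weights are the $\epsilon_j$ of all the steps. By \eqref{units}, $m$ is the rank of the character group of the original $H$, and the images of these weights in the cocharacter group of $G^{\mathrm{ab}}$ are linearly independent. The theorem gives
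\begin{equation}\label{localmain}
\Psi_{X^+}=\prod_{j=1}^mL(\tfrac12,V_j)\star1_{M^\flat}.
\end{equation}

\subsection{Comparison with intersection cohomology}
Let $X$ be our factorial variety, reduced to a finite field $\FF$. We use two results of Sakellaridis and Wang.
\begin{itemize}
\item \cite[Theorem 1.1.2]{SW}. There is a finite set $\mathfrak B^+$, with a weight map to $\cc\smallsetminus0$ and a weight-preserving permutation $\Fr$, such that over the extension of degree $r$ of $\FF((\varpi))$ with residue field of degree $r$,
$$R\Phi^0=c\,\Delta\cdot\det\big(1-y\Fr^re^{\mathrm{wt}}\mid\CC^{\mathfrak B^+}\big)^{-1}.$$
\item \cite[\S 1.3 and Theorem 1.3.1]{SW}. For a curve $C$ and $\lambda=\sum n_D\nu_D$, the Zastava space $\mathcal Y^\lambda$ is a finite-dimensional model of the arc space of $X$, and the map $\mathcal Y^\lambda\to\prod_DC^{(n_D)}$ is stratified semi-small.
\end{itemize}

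\begin{proposition}\label{propIC}
The intersection cohomology function $\Phi^0$ is equal to $\Psi_{X^+}$.
\end{proposition}

\begin{proof}
Let $0\ne\lambda\in\cc\cap\Lambda^-$ and $l=\sum n_D$. Then $l\ge2$, because no color is antidominant. By semi-smallness $\dim\mathcal Y^\lambda\le l$. Take $C=\mathbb P^1$ with coordinate $t$. The maps $t\mapsto x_0\lambda(t-a)$, for $a\in\mathbb A^1$, form a curve in $\mathcal Y^\lambda$, and at each of its points the singularity is that of the arc $x_0\varpi^\lambda$. Normalize the intersection complex of each component to begin in degree zero. Its stalk at a general point of this curve then lies in degrees at most $l-2$, and by Gabber's purity theorem has weights at most $l-2$. The normalizing factor in $\Phi^0[\lambda]$ is $y^l$, as the eigen-volume form has logarithmic poles along the colors relative to the invariant form on the open $B$-orbit. Therefore
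\begin{equation}\label{ICbound}
\Phi^0[\lambda]=O_\lambda(y^2)\qquad\text{as }r\to\infty.
\end{equation}

The function $\Phi^0$ is a sum of multiples of the $E_\lambda$ with $\lambda\in\cc$. Summing the results of Proposition \ref{propPl} in $\CC[[\cc]]$, we see that $R\Phi^0/c\beta$ is $W$-invariant and that $\Phi^0[\lambda]=[e^\lambda](R\Phi^0/c)$. Let $b^{(r)}$ be the sum of $e^{\mathrm{wt}}$ over the fixed points of $\Fr^r$. Coefficient by coefficient,
$$R\Phi^0/c\beta=1+y(b^{(r)}-b)+O(y^2),\qquad R\Phi^0/c=\Delta(1+yb^{(r)}+O(y^2)).$$
Let $r\to\infty$ in a fixed class modulo the order of $\Fr$. The first formula shows that $b^{(r)}-b$ is $W$-invariant. The second, with \eqref{ICbound}, shows that $\Delta b^{(r)}$ has no antidominant terms. Hence $b^{(r)}=b$ for all $r$. So $\Fr$ is trivial, $\mathfrak B^+$ has character $b$, and $\Phi^0[\lambda]=[e^\lambda]\beta=\Psi[\lambda]$.
\end{proof}

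The formula $\Psi[\lambda]=[e^\lambda]\beta$ depends only on $q$, so the proposition holds in mixed characteristic as well. Together with \eqref{localmain} and the independence of $\cS^\flat$ from $\ee$, this proves Theorem \ref{thmA}(1).

\begin{remark}
Summing the consequences of \eqref{modulus} over the chain gives $b+\bar b=b^\flat+\bar b^\flat+\sum_j\operatorname{ch}(V_j\oplus V_j^*)$. So $\bigoplus_j(V_j\oplus V_j^*)$ is the part of the multiset of weights of \cite{SW} on which the connected center of $\check G$ acts non-trivially.
\end{remark}

\section{Theta series and $L$-functions}\label{secglobal}

\subsection{Convergence}\label{ssconv}
For a pair $(H,\psi)$ of the chain, the theta series is $\theta(\Phi,g)=\sum_{\gamma\in H(k)\backslash G(k)}\Phi(\gamma g)$. This is a sum over all of $M(k)$.

Let $\bar M$ be an affine embedding of $M$. Call $\Phi=\varphi\otimes\bigotimes_{v\notin S}\Phi_v$ \emph{tempered on $\bar M$} if $\varphi$ is a Schwartz function on $M(k_S)$, and each $\Phi_v$ is unramified, supported in $\bar M(\oo_v)$, and satisfies $|\Phi_v[\lambda]|\le q_v^{C|\lambda|}$ with $C$ independent of $v$. Then $\theta(|\Phi|,g)$ converges and has moderate growth. Its integral against $|\phi\,\omega|$ converges if $\phi$ is cuspidal and $\omega$ is sufficiently $\bar M$-positive.

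These are Propositions 3.1.3, 3.1.4 and 3.3.5 of \cite{Sa}, with rapid decay in place of compact support at the archimedean places. The proof is the same. Embed $\bar M$ in a sum of irreducible representations, none of whose coordinate projections vanishes on $M$. Then $|\Phi|$ is bounded by a rapidly decreasing function on the adelic points of this vector space, times a negative power of the adelic distance from the boundary. At a point $\gamma g$ the latter factor is bounded by a power of $\|g\|$, by the product formula. What remains is a theta series on a vector space, summed over vectors with no zero component.

\subsection{Proof of Theorem \ref{thmA}}
Let $S$ and $\varphi$ be as in the theorem. We regard $\varphi$ as a Schwartz function on each $M_i(k_S)$, and put
$$\Theta_i=\theta\Big(\varphi\otimes\bigotimes_{v\notin S}\Psi_{M_i,v}\Big).$$
By Corollary \ref{corPsi} the function in brackets is tempered on the affine closure of $M_i$. By Proposition \ref{propIC}, $\Theta_0=\theta(\Phi)$.

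For a step with weights $\epsilon_j$, consider finitely supported families $\mathbf n=(n_{v,j})_{v\notin S}$ of non-negative integers. Let $T_{\mathbf n}$ be the Hecke operator with Satake transform $\prod_{v,j}q_v^{-n_{v,j}/2}\operatorname{Sym}^{n_{v,j}}V_j$.

\begin{lemma}\label{lemPoisson}
We have $\Theta_i=\sum_{\mathbf n}T_{\mathbf n}\star\Theta_{i+1}$, and the sum converges absolutely at every point.
\end{lemma}

\begin{proof}
Write $M=M_i$ and $M'=M_{i+1}$, and let $\Phi_i$ be the function which defines $\Theta_i$. Group the terms of $\Theta_i(g)$ according to their image $HU\gamma\in Y(k)$. Each fiber of $M\to Y$ is a unipotent orbit, so it is closed in the affine closure of $M$. At almost all places the support of $\Psi_{M,v}$ therefore meets it in $\bar U(\oo_v)$, where the value is $1$. Hence $u\mapsto\Phi_i(u\gamma g)\ee(-\xi(u))$ is a Schwartz--Bruhat function on $\bar U(\A)$, and Poisson summation gives
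$$\Theta_i(g)=\sum_{\gamma\in(HU)(k)\backslash G(k)}\ \sum_{\xi\in\Xi(k)}\cF\Phi_i(\xi,\gamma g).$$
The terms with $\xi\notin\Xi^+$ vanish, because $S$ is non-empty and $\varphi$ is a Schwartz function on $M'(k_S)$. The other terms are indexed by $M'(k)$.

By Theorem \ref{thmlocal}, $\cF\Phi_i=\sum_{\mathbf n}T_{\mathbf n}\star\Phi_{i+1}$. By \eqref{Plancherel}, the local values $[e^\lambda](L(v)\beta')$ of this function are bounded, and they vanish unless $\lambda\in\cc'+\sum\ZZ_{\ge0}\epsilon_j$. So it is tempered on the affine closure of $\cE$, and the double sum converges absolutely. The terms for different $\mathbf n$ have disjoint supports, since $\chi_j$ has valuation $n_{v,j}$ on them. The lemma follows.
\end{proof}

Iterating, we express $\Theta_0$ as an iterated sum of terms $T_{\mathbf n}\star\Theta_n$, where $\mathbf n$ now involves all of $V_1,\dots,V_m$.

The group $H^\flat$ has no characters. So $[H^\flat]$ has finite volume, every $\omega$ is trivial on $H^\flat(\A)$, and the characters of $G$ are units on $M^\flat$. As $\Psi_{M^\flat}=1_{M^\flat}$, for \emph{every} $\omega$ we have
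$$\int_{[G]}|\omega\,\Theta_n|\le\operatorname{vol}[H^\flat]\int_{M^\flat(k_S)}|\varphi\,\omega|<\infty.$$
The cusp form $\phi$ is bounded. Hence
\begin{equation}\label{last}
\int_{[G]}\phi\,\omega\,\Theta_n=\int_{M^\flat(k_S)}\varphi(g)\,\omega(g)\,\mathcal P(g\phi)\,dg,
\end{equation}
and this is entire in $\omega$.

The $L^1$-norm of $T_{\mathbf n}$ is at most $\prod q_v^{Cn_{v,j}}$ for a constant $C$, and on its support $|\omega|$ is equal to $\prod|\omega(\varpi_v^{\epsilon_j})|^{n_{v,j}}$. The images of the $\epsilon_j$ in $G^{\mathrm{ab}}$ are linearly independent. So there is a non-empty open set of $\omega$ with $|\omega(\varpi_v^{\epsilon_j})|\le q_v^{-C-2}$ for all $v$ and $j$. For those $\omega$,
$$\sum_{\mathbf n}\int_{[G]}|\phi\,\omega|\cdot|T_{\mathbf n}\star\Theta_n|<\infty.$$
We may thus integrate term by term and move $T_{\mathbf n}$ onto $\phi\,\omega$. The eigenvalues sum to $\prod_jL^S(\frac12,\pi\otimes\omega,V_j)$, and \eqref{last} gives \eqref{mainformula}.

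By \S\ref{ssconv}, the integral $Z$ also converges absolutely for sufficiently $X$-positive $\omega$. By H\"older's inequality its domain of absolute convergence is a convex tube, on whose interior $Z$ is holomorphic. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{ssgeneral}
Absorbing a character into $\phi$, we may assume that $\pi$ is unitary and that $\omega$ runs over products of complex powers of absolute values of algebraic characters. By linearity, and by translating and averaging $\phi$, we may assume that $\Phi$ is a pure tensor, that each $\Phi_v$ is either $\Phi_v^0$ or an element of $\cS_v^\flat$, and that $\phi$ is unramified at the places of the first kind.

Suppose first that $X$ is factorial. At finitely many places of the first kind, apply the Hecke operator of Theorem \ref{thmA}(1) to $\Phi_v^0$. This multiplies $Z$ by $\prod_jL_v(\frac12,\pi\otimes\omega,V_j)^{-1}$, which is not identically zero. We can thus arrange that Theorem \ref{thmA}(2) applies. Formula \eqref{mainformula} then gives the assertion for number fields.

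Over a function field the integral in \eqref{mainformula} is a finite sum, hence a Laurent polynomial. Twist $\pi$ so that its central character has finite order. By V.~Lafforgue \cite{La}, there is a continuous $\ell$-adic Galois representation into $\check G$, unramified outside $S$, whose semisimplified Frobenius classes are the Satake parameters of $\pi$. So each $L^S(s,\pi,V_j)$ is the $L$-function of a lisse sheaf on a curve, and is rational by Grothendieck's trace formula.

Now let $X$ be arbitrary. By \cite[\S 1.1]{SW}, there are a central extension $p:\tilde G\to G$ by a split torus $T_0$ and an equivariant $T_0$-torsor $\tilde X^+\to X^+$, whose affine closure $\tilde X$ is factorial of type T. Let $p_!$ denote integration over $T_0(k_v)$. We define $\cS_v^\flat$ for $X$ as the image under $p_!$ of the space for $\tilde X$.

By \cite[Theorem 1.1.4 and Corollary 1.2.1]{SW} and Proposition \ref{propIC}, there are finitely many non-zero antidominant $\lambda_i$ in the cone of $X$, and half-integers $r_i$, such that
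$$\Phi_X^0[\lambda]=[e^\lambda]\Big(p_*\tilde\beta\cdot\prod_iL(r_i,V^{\lambda_i})\Big).$$
Here the cone of $X$ is the strictly convex cone generated by the valuations of its $B$-stable divisors, $V^{\lambda_i}$ has lowest weight $\lambda_i$, and the $L$-factors are expanded in this cone. By \eqref{Plancherel} for $\tilde X$, this says that
$$\Phi^0_X=\prod_iL(r_i,V^{\lambda_i})\star p_!\Phi^0_{\tilde X}.$$
Expand the right side over all places of the first kind. For a given $\lambda$ the number of terms that contribute is polynomial in $|\lambda|$, and the sum of their absolute values is tempered on $X$. Also $\theta(p_!\tilde\Phi)=\int_{[T_0]}\theta(\tilde\Phi)$, by Hilbert's Theorem 90. So for sufficiently $X$-positive $\omega$,
\begin{equation}\label{cover}
Z_X(\phi,\Phi,\omega)=\prod_iL^{S'}(r_i,\pi\otimes\omega,V^{\lambda_i})\cdot Z_{\tilde X}(\phi\circ p,\tilde\Phi,\omega\circ p),
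\end{equation}
where $S'$ is the set of places of the second kind and $\tilde\Phi\in\cS(\tilde X(\A))$.

The cone of $\tilde X$ is generated by the colors. It maps into the cone of $X$, and no non-zero vector maps to zero. Hence $\omega\circ p$ is sufficiently $\tilde X$-positive, and $Z_{\tilde X}$ is holomorphic near it as a function of a character of $\tilde G$. By the factorial case, $Z_{\tilde X}$ is rational over function fields, and meromorphic over number fields under the hypothesis of (2) for the restrictions of the $V_j$ to $\check G$. Its restriction to the characters of $G$ has the same property, since these are not contained in its polar set. The theorem follows from \eqref{cover}. \qed

\section{A remark on the tensor product variety}

We end by placing the main example of \cite{Sa} in this framework. Let $G$ have simply connected derived group and one-dimensional center. Let $\eta$ be a cocharacter with $\langle\eta,\alpha\rangle=1$ for all simple roots, which maps isomorphically onto $G^{\mathrm{ab}}$. Let $\psi_0:N^-\to\Ga$ be a non-degenerate character of the opposite maximal unipotent subgroup, and put $H=\eta(\Gm)\ker\psi_0$.

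The pair $(H,0)$ is adapted to $\sigma=-2\,d\eta$. The space $\Xi$ is the line through $\psi_0$, and one step leads to the Whittaker pair $(N^-,\psi_0)$. Condition (T2) holds by Kostant's theorem, so the affine closure $X$ of $H\backslash G$ is factorial of type T. There is one boundary divisor, namely $\xi=0$, and its valuation is $-\eta$. Theorem \ref{thmA} says that $Z$ is $L^S(\frac12,\pi\otimes\omega,V^{-\eta})$ times an entire integral of the Whittaker function of $\phi$.

For derived group $\SL_2^n$, the representation $V^{-\eta}$ is the $n$-fold tensor product, and we recover the expectation of \cite[\S 4.5]{Sa} that was confirmed in \cite{SW}. For $\SL_3$ it is a twist of the adjoint representation, as in Ginzburg's integral \cite{Gi}. In general it has dimension $2^{\dim N}$. The varieties $X$ are those considered in \cite{CV}, and their theta series now represent a Langlands $L$-function for every root system.

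\begin{thebibliography}{GGKPS}
\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008).
\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Introduction to the relative Langlands program}, arXiv:2509.18062.
\bibitem[BT]{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971).
\bibitem[BNS]{BNS} A. Bouthier, B. C. Ng\^o and Y. Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016); erratum, 139 (2017).
\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).
\bibitem[CV]{CV} E. Y. Chen and A. Venkatesh, \emph{Some singular examples of relative Langlands duality}, arXiv:2405.18212.
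\bibitem[Gi]{Gi} D. Ginzburg, \emph{A Rankin--Selberg integral for the adjoint representation of $\GL_3$}, Invent. Math. 105 (1991).
\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, arXiv:1610.00284.
\bibitem[GGKPS]{GGKPS} D. Gourevitch, H. Gustafsson, A. Kleinschmidt, D. Persson and S. Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, arXiv:1811.05966.
\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995).
\bibitem[La]{La} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).
\bibitem[Sa1]{Sa} Y. Sakellaridis, \emph{Spherical varieties and integral representations of $L$-functions}, Algebra Number Theory 6 (2012); arXiv:0905.4245.
\bibitem[Sa2]{SaSph} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013).
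\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[SW]{SW} Y. Sakellaridis and J. Wang, \emph{Intersection complexes and unramified $L$-factors}, J. Amer. Math. Soc. 35 (2022); arXiv:2009.03943.
\end{thebibliography}

\end{document}
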